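# Sharp moment thresholds for density deconvolution when the error characteristic function has zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belomestny and Goldenshluger showed that zeros of the error characteristic function do not slow down deconvolution if the target density has enough moments. We determine the critical number of moments for every error law in their class, and for a larger class with no product structure. It is given by an exponent that measures how the zeros cluster. For a sum of two uniform errors whose widths have a ratio of irrationality exponent $\mu$, the critical number under $L_2$ loss is $3-1/(\mu-1)$. When the zeros are periodic, we also find the minimax rates below the threshold.

## 1. The problem and earlier results

We observe $Y_i=X_i+\varepsilon_i$, $i\le n$. All variables $X_i,\varepsilon_i$ are independent, $X_i$ has unknown density $f$, and $\varepsilon_i$ has known law $G$. Put $f_Y=G*f$, $\hat u(\omega)=\int e^{-i\omega x}u(x)dx$, $\varphi=\hat G$ and $\langle x\rangle=(1+x^2)^{1/2}$. For $\alpha=l+\alpha'$ with $l\ge0$ an integer and $0<\alpha'\le1$, let

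$$[f]_{\alpha,r}=\sup_{h\ne0}|h|^{-\alpha'}\|f^{(l)}(\cdot+h)-f^{(l)}\|_r .$$

As in [1], we consider densities with $\|f\|_\infty\le B$ and $\int|x|^pf\le B$, and two minimax root mean square risks:

- $\mathcal R_n^{\rm pt}$, for estimating $f(x_0)$ when $[f]_{\alpha,\infty}\le A$ and $\alpha>0$;
- $\mathcal R_n^{L_2}$, for estimating $f$ in $L_2(\mathbb R)$ when $[f]_{\alpha,2}\le A$ and $\alpha>1/2$.

In statements about both we write $\mathcal R_n$, with $d=0$ for pointwise loss and $d=1$ for $L_2$ loss. We assume that the class with constants $(A/2,B/2)$ contains a density $f_*$. The case $p=0$ with $B$ large is the whole smoothness class. Implied constants do not depend on $n$, on $f$, or on the scales $T,R$ used below.

If $|\varphi|\asymp\langle\omega\rangle^{-\gamma}$, the minimax rate is the *standard rate* [8]

$$n^{-\alpha/\beta},\qquad \beta=2\alpha+2\gamma+1 .$$

**The general result.** Belomestny and Goldenshluger [1] treat

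$$\varphi=P/\psi,\qquad P(\omega)=\prod_{k=1}^q\big(1-e^{i(a_k\omega-b_k)}\big)^{m_k},\quad a_k>0. \tag{1}$$

Here $\varphi$ and $\psi$ are analytic near $\mathbb R$, and $\psi$ has no real zero except possibly $0$. Also $|\psi|\asymp|\omega|^\gamma$ at infinity and $|\psi^{(j)}|\lesssim\langle\omega\rangle^\gamma$ for each $j$. Write $1/P(z)=\sum_{\ell\ge0}C_\ell e^{i\ell z}$ for $\operatorname{Im}z>0$. They assume $\sum_{\ell>0}|C_\ell|\ell^{-\nu}<\infty$ and

$$\max_{j\le p}\int\frac{|\hat f^{(j)}(\omega)|}{1+|\omega|^\gamma}\,d\omega\le B. \tag{2}$$

Their Theorem 1 gives the standard rate when $p\ge2\nu+d$.

**Special errors.** For a sum of $m$ identical uniform errors, [1, Theorems 2 and 4] locate the threshold at $p=2m-2+d$, leaving the $L_2$ endpoint open. For these errors and binomial ones, Goldenshluger and Kim [2] find pointwise rates under an envelope condition $f(x)\le B|x|^{-q}$. On the whole Hölder class they prove the lower bound $n^{-\alpha/(2m\alpha+2m+1)}$ for $m$ uniforms. They match it only under the extra condition $f(x)\le B/|x|$, which they were unable to remove.

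Earlier work covers classes defined through $\hat f$ [3, 4], uniform errors with two moments [5], and densities with a finite endpoint [6].

## 2. New results

Let $(z_i)$ be the real zeros of $\varphi$, repeated by multiplicity, and assume there is at least one. We replace (1) by a local condition.

**(Z)** Unit intervals contain a bounded number of zeros. For $k\in\mathbb Z$ let $Q_k(\omega)=\prod_{|z_i-k|\le3}(\omega-z_i)$. Then, for some $\gamma\geq 0$,

$$\varphi=\langle k\rangle^{-\gamma}Q_kU_k\quad\text{on }[k-2,k+2],$$

where $U_k$ is smooth, and $1/U_k$, $U_k$ and each derivative of $U_k$ are bounded uniformly in $k$.

Under (Z), $G$ has all moments. Condition (Z) is preserved by convolution. It is also preserved by rescaling, since a linear factor whose root lies at distance $\asymp1$ from the window can be absorbed into $U_k$. Some statements use a second condition.

**(Bd)** $G$ has a density $g$, and $\langle x\rangle^Ng(x)$ is bounded for every $N$.

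This holds for uniform errors. It follows from (Z) when $\gamma>1$, because every $\varphi^{(j)}$ is then integrable.

For $T,R\ge1$ define

$$\rho_R(\omega)=\prod_i\min\{1,|\omega-z_i|+1/R\},\qquad W(T,R)=\frac1T\sum_{|z_i|\le T}\big(R\rho_R(z_i)\big)^{-2},$$

$$W(R)=\sup_{T\ge1}W(T,R),\qquad W_\infty(R)=\limsup_{T\to\infty}W(T,R),\qquad \kappa=\limsup_{R\to\infty}\frac{\log W(R)}{\log R}.$$

The exponent $\kappa\in[0,\infty)$ depends only on the zeros.

**Theorem 1 (sufficiency).** Assume (Z) and $W(R)\lesssim R^s$. Then $\mathcal R_n\asymp n^{-\alpha/\beta}$ in each of these cases:

- (a) $L_2$ loss and $p\ge s+1$;
- (b) pointwise loss, (Bd), and $p\ge s$;
- (c) pointwise loss and $p>p_c:=s+(s+1)/\alpha$.

**Theorem 2 (necessity).** Assume (Z).

- (a) If $\mathcal R_n=O(n^{-\alpha/\beta})$ for some $\alpha$, then $W_\infty(R)\lesssim R^{p-d}$.
- (b) If $p<\kappa+d$ and $\alpha>(p+1)(2\gamma+1)/(\kappa+d-p)$, then $\limsup_n n^{\alpha/\beta}\mathcal R_n=\infty$.

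Thus, **for every error law satisfying (Z), the infimum of the $p$ for which the standard $L_2$ rate holds for all $\alpha$ is $\kappa+1$.** For pointwise loss the infimum is $\kappa$, where without (Bd) "all $\alpha$" is replaced by "all large $\alpha$". If $W\asymp W_\infty\asymp R^s$, the conditions on $p$ in Theorem 1(a) and (b) are necessary and sufficient for each single $\alpha$.

**Proposition 3.**

- (a) The laws (1) satisfy (Z), and $W(R)\lesssim R^s$ for some $s<2\nu-2$. The symmetric beta densities $c(1-x^2)_+^{\gamma-1}$ satisfy (Z), with $W\asymp W_\infty\asymp1$.
- (b) If distinct zeros are uniformly separated and the largest multiplicity is $m$, then $W(R)\asymp R^{2m-2}$. The same holds for $W_\infty$ if the zeros of multiplicity $m$ have positive upper density.
- (c) Let $G=U[0,1]*U[0,\theta]$, where $\theta$ has irrationality exponent $\mu\in[2,\infty]$. Then $\kappa=2-1/(\mu-1)$ and $W_\infty(R)\asymp R$. If $\theta$ is badly approximable, then also $W(R)\asymp R$.
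- (d) In (1), fix the $b_k$ and the $m_k\ge1$. For almost every $(a_1,\dots,a_q)$, we have $\kappa=2\sum m_k-q-1$ and $W_\infty(R)\asymp R^\kappa$.

By part (a), Theorem 1(a),(b) saves more than two moments over [1, Theorem 1] and removes condition (2). The table compares conditions for the standard $L_2$ rate. The last column holds for every $\alpha>1/2$.

| Error | Sufficient in [1] | This paper |
|---|---|---|
| $m$ identical uniforms | $p>2m-1$ | iff $p\ge2m-1$ |
| Uniform on $\{0,1,2\}$ | $p>3$ and (2) | iff $p\ge1$ |
| Two uniforms, widths $1,\sqrt2$ | $p>5$ | iff $p\ge2$ |
| $q\geq 2$ uniforms, almost all widths | $p>2q+1$ | holds if $p>q$, fails if $p<q$ |
| Epanechnikov | not covered | iff $p\ge1$ |

For the rates below the threshold we assume periodicity.

**(P)** Outside a bounded set, the multiset of zeros agrees with a periodic multiset. The largest multiplicity $m$ of a zero of $\varphi$ occurs in this periodic multiset.

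This covers (1) whenever the $a_k$ are commensurable.

**Theorem 4 (all $p\ge0$).** Assume (Z) and (P). Put $s=2m-2$, $p_c=s+(s+1)/\alpha$ and $t=(s+1-p)_+/(2p+1)$. Then $\mathcal R_n\asymp n^{-\alpha/(\beta+\Delta)}$, with $\Delta$ as follows.

| | Error | Loss | $\Delta$ |
|---|---|---|---|
| (a) | satisfies (Bd) | pointwise | $(\alpha+1)(s-p)_+/(p+1)$ |
| (b) | satisfies (Bd) | $L_2$ | $2\alpha t+(t-1)_+$ |
| (c) | finite support in a lattice | $L_2$ | $(2\alpha+1)t$ |
| (d) | finite support in a lattice | pointwise | $\alpha(p_c-p)_+/(p+1)$ |

There are two qualifications. In (b) with $p\le s/3$, our upper bound has an extra factor $(\log n)^{5/4}$. In (d) with $p=p_c$, the exact rate is $\big((\log n)^{1/(\alpha+1)}/n\big)^{\alpha/(2\alpha+1)}$.

For $m$ identical uniforms and no tail condition, the pointwise rate is therefore $n^{-\alpha/(2m\alpha+4m-1)}$. This settles the question left in [2]: their extra condition can be removed exactly when $m=1$. The corresponding $L_2$ rate is $n^{-\alpha/(4m\alpha+4m-1)}$ up to the logarithm.

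Part (d) also corrects [1, Theorem 3(a)]. That result, stated without proof, asserts the standard rate for binomial errors when $p\ge2m-2$ and $p>0$. The correct condition is $p>2m-2+(2m-1)/\alpha$.

Two questions remain open here. We do not know whether the logarithm in Theorem 4(b) is needed. When $W$ and $W_\infty$ grow differently, we only bracket the threshold for an individual $\alpha$.

One-sided kernels and perturbations concentrated near the zeros come from [1]; see also [3]. Thresholding under an $L_1$ constraint follows [9]. Diophantine approximation appears in [7], for a periodic white noise model. Our main new step is to invert $\varphi$ separately on unit frequency windows and to add the pieces by orthogonality.

## 3. The kernel

Assume (Z) and $W(R)\lesssim R^s$. Fix the following functions:

- a real even $\hat K\in C_c^\infty(-1,1)$ equal to $1$ near $0$, with $K_T=TK(T\cdot)$;
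- $\chi\in C_c^\infty(-1,1)$ with $\sum_k\chi(\cdot-k)=1$;
- a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, with $\zeta_R=\zeta(\cdot/R)$.

Write

$$\mathcal E_u(h)=\int_{u-1}^{u+1}|h|^2+T^{-1}|h(u)|^2,\qquad \Pi_I(u)=\langle\operatorname{dist}(u,I)\rangle^{-N}.$$

The exponent $N$ can be taken arbitrarily large and may change between lines.

**Lemma 5.** For $T,R\ge1$ there are real Schwartz functions $L_R,H_R$ with $L_R*G=K_T+H_R$ and

$$\mathcal E_u(L_R)\lesssim T^{2\gamma+1}(\langle u\rangle\wedge R)^s\,\Pi_{[0,2R]}(u), \tag{3}$$

$$\mathcal E_u(L_{2R}-L_R)\lesssim T^{2\gamma+1}R^s\,\Pi_{[R,4R]}(u), \tag{4}$$

$$\mathcal E_u(H_R)\lesssim TR^{-2}\,\Pi_{[R,2R]}(u). \tag{5}$$

If (P) holds with period $1$, then also

$$\int_{u-1}^{u+1}|H_R|\lesssim R^{-1}\Pi_{[R,2R]}(u). \tag{6}$$

*Proof. Step 1: local inverses.* Let $D=-i\,d/dx$ and $e_z(x)=ie^{izx}1_{x>0}$, so that $(D-z)e_z=\delta_0$. Let $E_k$ be the convolution of the $e_z$ over the roots of $Q_k$, with $E_k=\delta_0$ if there are none. Then $Q_k(D)E_k=\delta_0$. For $x>0$,

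$$E_k(x)=\frac1{2\pi}\oint\frac{e^{izx}}{Q_k(z)}\,dz,$$

where the contour encloses all roots.

Put $r=\langle x\rangle$ and integrate along the boundary of the union of the discs of radius $1/r$ about the roots. There $|e^{izx}|\le e$. On the arc belonging to $z_i$, each root $z_j$ satisfies

$$|z-z_j|\ge\max\{1/r,\ |z_i-z_j|-1/r\}\ge\tfrac13(|z_i-z_j|+1/r).$$

Hence $|Q_k(z)|\gtrsim\rho_r(z_i)$ on that arc, and $|E_k(x)|\lesssim\sum_{|z_i-k|\le3}(r\rho_r(z_i))^{-1}$. It follows that

$$\sum_{|k|\le T+1}|E_k(x)|^2\lesssim TW(\langle x\rangle)\lesssim T\langle x\rangle^s\qquad(x>0). \tag{7}$$

*Step 2: truncation.* By Leibniz's formula,

$$Q_k(D)(\zeta_RE_k)=\delta_0+r_k,\qquad r_k=\sum_{j\ge1}\frac1{j!}(D^j\zeta_R)\,Q_k^{(j)}(D)E_k .$$

The function $Q_k^{(j)}(D)E_k$ is a sum of boundedly many convolutions of $j$ functions $e_z$ with real $z$. It is therefore $O(x^{j-1})$, and $|r_k|\lesssim R^{-1}1_{[R,2R]}$.

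Define $\hat A_k=\chi(\cdot-k)\hat K(\cdot/T)$ and $\hat\Psi_k=\langle k\rangle^\gamma\hat A_k/U_k$. These vanish for $|k|>T+1$. By (Z),

$$|A_k(x)|+T^{-\gamma}|\Psi_k(x)|\lesssim\langle x\rangle^{-N},\qquad \Psi_k*G=Q_k(D)A_k,\qquad \sum_kA_k=K_T.$$

The required identity thus holds with

$$L_R=\operatorname{Re}\sum_k\Psi_k*(\zeta_RE_k),\qquad H_R=\operatorname{Re}\sum_kA_k*r_k .$$

*Step 3: orthogonality.* Suppose $h_k$ has spectrum in $[k-1,k+1]$ for $|k|\le T+1$. Take a Schwartz function $\eta$ with spectrum in $[-1,1]$ and $\eta\ge1$ on $[-1,1]$. The spectra of the functions $\eta(\cdot-u)h_k$ have bounded overlap. Using Plancherel for the integral in $\mathcal E_u$ and Cauchy–Schwarz for the point value, we get

$$\mathcal E_u\Big(\sum_kh_k\Big)\lesssim\int|\eta(x-u)|^2\sum_k|h_k(x)|^2dx+\sum_k|h_k(u)|^2 .$$

For $h_k=\Psi_k*(\zeta_RE_k)$, Minkowski's inequality and (7) give

$$\Big(\sum_k|h_k(x)|^2\Big)^{1/2}\lesssim T^{\gamma+1/2}\Big(\langle x\rangle^{-N}+\int_0^{2R}\langle x-y\rangle^{-N}\langle y\rangle^{s/2}dy\Big).$$

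This proves (3). Replacing $\zeta_R$ by $\zeta_{2R}-\zeta_R$, which is supported in $[R,4R]$, proves (4). Taking $h_k=A_k*r_k$ proves (5).

*Step 4: periodic zeros.* Let $r^\circ$ be the remainder $r_0$ built from the periodic multiset. Then $r_k(x)=e^{ikx}r^\circ(x)$ outside a fixed finite set of $k$. A single term $A_k*r_k$ or $A_k*(e^{ik\cdot}r^\circ)$ obeys (6), so we may ignore the exceptions.

Define $h$ by $\hat h=\chi\widehat{r^\circ}$. Then $|h|\lesssim R^{-1}\Pi_{[R,2R]}$, and Poisson summation gives

$$\sum_kA_k*(e^{ik\cdot}r^\circ)=2\pi\sum_jh(2\pi j)K_T(\cdot-2\pi j).$$

Since $\int_{u-1}^{u+1}|K_T|\lesssim\langle u\rangle^{-N}$, this proves (6). ∎

## 4. Upper bounds

We estimate $f$ on $\mathbb R_-=(-\infty,0]$. On the positive half-line, apply the same construction to the $-Y_i$. All function norms of estimation errors below are over $\mathbb R_-$. Put

$$\tilde f_R(x)=\frac1n\sum_iL_R(x-Y_i),\qquad \tau^2=T^{2\gamma+1}/n .$$

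Its mean is $K_T*f+H_R*f$. All moments of $K$ of positive order vanish, so Taylor's formula gives $K_T*f-f=O(T^{-\alpha})$ in the relevant norm. Also $\mathbb E\langle Y\rangle^p\lesssim1$.

### 4.1. Linear estimation in $L_2$

By Minkowski's inequality and (5),

$$\|H_R*f\|_2\le\mathbb E\|H_R\|_{L_2(-\infty,-X)}\lesssim (T/R)^{1/2}\big(\mathbb P(|X|\ge R/2)+R^{-N}\big)\lesssim T^{1/2}R^{-p-1/2}. \tag{8}$$

By (3),

$$\int_{\mathbb R_-}\operatorname{Var}\tilde f_R\le\frac1n\mathbb E\int_{-\infty}^{-Y}L_R^2\lesssim\tau^2\,\mathbb E(\langle Y\rangle\wedge R)^{s+1}\lesssim\tau^2R^{(s+1-p)_+}. \tag{9}$$

Take $R^{2p+1}=T^{2\alpha+1}$ and $n=T^{\beta+(2\alpha+1)t}$, with $t=(s+1-p)_+/(2p+1)$. The risk is then $O(T^{-\alpha})$. This proves the upper bounds in Theorems 1(a) and 4(c).

### 4.2. Pointwise estimation

Let $x_0\le0$. By (5),

$$|H_R*f(x_0)|\lesssim TR^{-1}\big(\mathbb P(|X|\ge R/2)+R^{-N}\big)\lesssim TR^{-p-1}.$$

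Take $R^{p+1}=T^{\alpha+1}$, so that the bias is $O(T^{-\alpha})$.

Let $M_j=\sup_{|y-j|\le1}f_Y(y)$ for $j\in\mathbb Z$. If $x_0-j\ge0$, then $|x_0-j|\le|j|$. Otherwise the factor $\Pi$ in (3) absorbs any power of $\langle x_0-j\rangle$. Therefore

$$\operatorname{Var}\tilde f_R(x_0)\lesssim\tau^2\sum_jM_j(\langle j\rangle\wedge R)^s\,\Pi_{[0,2R]}(x_0-j). \tag{10}$$

Under (Bd) we have $M_j\lesssim\mathbb E\langle j-X\rangle^{-p-2}$, and so

$$\sum_j\langle j\rangle^pM_j\lesssim1. \tag{11}$$

The variance is then $O(\tau^2R^{(s-p)_+})$. Balancing it with $T^{-2\alpha}$ proves the upper bounds in Theorems 1(b) and 4(a).

Now let $G$ be arbitrary. Approximating $f$ with a compactly supported kernel of high order, and then convolving with $G$, gives

$$f_Y(y)\lesssim h^{-1}\mathbb P(|Y-y|\le h)+h^\alpha\qquad(0<h\le1).$$

Optimizing in $h$ yields $M_j^{1+1/\alpha}\lesssim\mathbb P(|Y-j|\le2)$. Hence $\sum_j\langle j\rangle^pM_j^{1+1/\alpha}\lesssim1$. By Hölder's inequality, the sum in (10) is at most a constant times

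$$\Big(\sum_j\langle j\rangle^{\alpha(p_c-p)-1}\Pi_{[0,2R]}(x_0-j)\Big)^{1/(\alpha+1)}\lesssim\begin{cases}1,&p>p_c,\\ (\log 2T)^{1/(\alpha+1)},&p=p_c,\\ T^{\alpha(p_c-p)/(p+1)},&p<p_c.\end{cases}$$

Balancing proves the upper bounds in Theorems 1(c) and 4(d).

### 4.3. Thresholding: the upper bound in Theorem 4(b)

Rescale so that the period is $1$. By Section 4.1 we may assume $t>0$. Let $n=T^{\beta+\Delta}$ and $R_l=2^lT^{2\alpha/(2p+1)}$. Let $J$ be the first integer with $2^{J(2p+1)}\ge T$. For $0\le l<J$ put

$$\tilde g_l=\tilde f_{R_{l+1}}-\tilde f_{R_l},\qquad g_l=\mathbb E\tilde g_l=(H_{R_{l+1}}-H_{R_l})*f,\qquad V_l(x)=\operatorname{Var}\tilde g_l(x).$$

Let $\sigma_l^2=C\tau^2R_l^{s-p}$ with $C$ large. As in (8), split according to whether $|X|$ or $|Y|$ exceeds $R_l/2$. Then (6), (4) and (11) give

$$\|g_l\|_{L_1(\mathbb R_-)}\lesssim R_l^{-p},\qquad \sup_{\mathbb R_-}V_l\le\sigma_l^2,\qquad \int_{\mathbb R_-}V_l\lesssim R_l\sigma_l^2 .$$

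Set $y_l=C'\sqrt{l+1}$ and $\lambda_l=y_l\sigma_l$. Our estimator is

$$\tilde f=\tilde f_{R_0}+\sum_{l<J}g_l^*,\qquad g_l^*=\tilde g_l\,1\{|\tilde g_l|>2\lambda_l\}.$$

By (8), $\mathbb E\tilde f_{R_0}+\sum_l g_l=\mathbb E\tilde f_{R_J}$ is within $O(T^{-\alpha})$ of $f$. By (9), the integrated variance of $\tilde f_{R_0}$ is $O(R_0\sigma_0^2)=O(T^{-2\alpha})$. It remains to bound $g_l^*-g_l$.

Write $\xi=\tilde g_l(x)-g_l(x)$. Considering $|\xi|\le\lambda_l$ and $|\xi|>\lambda_l$ separately gives

$$|g_l^*-g_l|\le\min\{|g_l|,3\lambda_l\}+3|\xi|1\{|\xi|>\lambda_l\}.$$

By (4), the $n$ independent centred summands of $\xi$ are bounded by a constant times

$$T^{\gamma+1}R_l^{s/2}/n\asymp\sigma_l(TR_l^p/n)^{1/2}\lesssim\sigma_lT^{(1-2\alpha)/4}.$$

Put $a=y_l/(4\sigma_l)$. Since $\alpha>1/2$, each summand is at most $1/a$ in absolute value for large $n$. Thus $\mathbb Ee^{\pm a\xi}\le e^{a^2V_l}$, and $\mathbb E(\cosh a\xi-1)\le a^2V_le^{a^2\sigma_l^2}$. Using $\cosh y-1\gtrsim y^2e^{|y|/2}$, we obtain

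$$\mathbb E\,\xi^21\{|\xi|>\lambda_l\}\lesssim V_l(x)e^{-y_l^2/16}.$$

Consequently

$$\mathbb E\|g_l^*-g_l\|_2^2\lesssim\lambda_lR_l^{-p}+R_l\sigma_l^2e^{-y_l^2/16}.$$

For large $C'$ the second term is $O(2^{-l}T^{-2\alpha})$. Since $s-3p=(2p+1)(t-1)$, the first is of order

$$\sqrt{l+1}\;T^{-2\alpha}\,T^{-(t-1)_+/2}\,2^{l(2p+1)(t-1)/2}.$$

If $p>s/3$, then $t<1$ and the square roots of these bounds sum to $O(T^{-\alpha})$. Otherwise each of the $O(\log n)$ square roots is $O((\log n)^{1/4}T^{-\alpha})$. ∎

## 5. Lower bounds

Translating the perturbations changes only constants, so take $x_0=0$.

### 5.1. Two lemmas

Call $w\ge0$ and a finite family of real functions $(v_i)$ *admissible* if:

- $\int v_i=0$ and $\sum_i|v_i|\lesssim w$;
- $\|w\|_\infty+\int\langle x\rangle^pw\lesssim1$;
- $w$ and all sums $\sum_i\pm v_i$ have smoothness seminorm $O(1)$.

Put $I(v)=\int(G*v)^2/(G*w)$, with $0/0=0$.

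**Lemma 6.** Suppose the family is admissible and $nI(v_i)\lesssim1$ for all $i$. For a single function $v$, we have $\mathcal R_n^{\rm pt}\gtrsim|v(0)|$. If $\|\sum c_iv_i\|_2^2\gtrsim\sum c_i^2\|v_i\|_2^2$ for all real $c_i$, then $(\mathcal R_n^{L_2})^2\gtrsim\sum\|v_i\|_2^2$.

*Proof.* For a small fixed $\epsilon>0$, the functions

$$\Big(1-\epsilon\int w\Big)f_*+\epsilon w+\epsilon^2\sum_i\pm v_i$$

are densities in the class, and they are at least $\epsilon w/2$. Changing the $i$th sign gives laws of $Y$ with $\chi^2$ divergence at most $8\epsilon^3I(v_i)\le1/n$. So the sum of the two error probabilities of any test of one sign is bounded below. The two-point bound and Assouad's argument [10, Chapter 2] finish the proof. ∎

Let $c_0=\frac12\min\{1,\min_i|z_i|\}$. Fix a Schwartz function $\phi\ge0$ with $\phi(0)=1$ and spectrum in $[-c_0,c_0]$. Put

$$\phi_R=\phi(\cdot/R),\qquad w_R(x)=R^{-p-1}\langle x/R\rangle^{-p-2}.$$

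Uniformly in $R\ge1$, the function $w_R$ meets the requirements on $w$. Moreover $R^{-p-1}\phi_R\lesssim w_R\lesssim G*w_R$.

**Lemma 7.** Let $T\ge c_0$, let $\Omega\subset(T,4T]$ be $1$-separated, and let $v=\phi_R\sum_{\omega\in\Omega}\operatorname{Re}(c_\omega e^{i\omega x})$. Then

$$\int v=0,\qquad \|v\|_2^2\asymp R\sum|c_\omega|^2,\qquad [v]_{\alpha,r}\lesssim T^\alpha\|v\|_r .$$

If $w\ge w_R$, then

$$I(v)\lesssim R^{p+2}T^{-2\gamma}\sum|c_\omega|^2\rho_R(\omega)^2 .$$

*Proof.* The function $\hat v$ is a sum of disjoint bumps of radius $c_0/R$ about the points $\pm\omega$. The first three claims follow from this, Plancherel's identity and Bernstein's inequality. For an integer $N\ge p/2+1$,

$$I(v)\lesssim R^{p+1}\int\langle x/R\rangle^{2N}(G*v)^2\lesssim R^{p+1}\sum_{j\le N}R^{-2j}\|(\varphi\hat v)^{(j)}\|_2^2 .$$

Differentiating the product in (Z) gives $|\varphi^{(j)}|\lesssim T^{-\gamma}R^j\rho_R(\omega)$ on the bumps at $\pm\omega$. There also $|\hat v^{(j)}|\lesssim|c_\omega|R^{j+1}$. Leibniz's formula gives the claim. ∎

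### 5.2. Proof of Theorem 2 and of the standard lower bound

For a nonempty $1$-separated $\Omega\subset(T,2T]$ put

$$q_\omega=(R\rho_R(\omega))^{-2},\qquad S=T^{-1}\sum_{\omega\in\Omega}q_\omega,\qquad \pi_\omega=q_\omega/(TS).$$

We claim that

$$\delta\lesssim\min\{T^{-\alpha},T^{-d/2}R^{-p-1}\}\ \text{ and }\ n\delta^2\lesssim T^{2\gamma+1}SR^{d-p}\quad\Longrightarrow\quad\mathcal R_n\gtrsim\delta. \tag{12}$$

Take $w=w_R$. For pointwise loss use $v=\delta\phi_R\sum_\omega\pi_\omega\cos\omega x$. Then $v(0)=\delta$ and $|v|\le\delta\phi_R$.

For $L_2$ loss use the orthogonal family $v_\omega=\delta(\pi_\omega/R)^{1/2}\phi_R\cos\omega x$. Then $\sum\|v_\omega\|_2^2\asymp\delta^2$ and $\sum|v_\omega|\lesssim\delta T^{1/2}\phi_R$.

By Lemma 7 both choices are admissible, with $I\lesssim\delta^2R^{p-d}T^{-2\gamma-1}/S$. Lemma 6 proves (12).

Taking $R=1$, $\Omega=\mathbb Z\cap(T,2T]$, $T=n^{1/\beta}$ and $\delta=T^{-\alpha}$ gives $\mathcal R_n\gtrsim n^{-\alpha/\beta}$ for every $p$. This completes Theorem 1.

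Now let $S(T,R)$ be the largest value of $S$ over $1$-separated sets of zeros in $(T,2T]$, or $0$ if there are no such zeros. The zeros are symmetric about $0$ and split into a bounded number of $1$-separated sets. So $W(T,R)\lesssim\sum_{l\ge1}2^{-l}S(2^{-l}T,R)$. For fixed $R$, the function $S(\cdot,R)$ is bounded and vanishes below $c_0$. Hence

$$\sup_{T\ge c_0}S(T,R)\gtrsim W(R),\qquad \limsup_{T\to\infty}S(T,R)\gtrsim W_\infty(R).$$

*Part (a).* Fix $R$ with $\Lambda=W_\infty(R)R^{d-p}>0$. Let $T\to\infty$ along a sequence with $S(T,R)\gtrsim W_\infty(R)$. Take $\delta=T^{-\alpha}$ and $n=\lfloor\Lambda T^\beta\rfloor$. Since $\alpha>d/2$, (12) applies for large $T$ and gives

$$\limsup_n n^{\alpha/\beta}\mathcal R_n\gtrsim\Lambda^{\alpha/\beta}.$$

The constant does not depend on $R$, so $\Lambda$ must be bounded in $R$.

*Part (b).* Choose $\eta$ with $(p+1)(2\gamma+1)/\alpha<\eta<\kappa+d-p$. There is a sequence $R\to\infty$, with $T=T(R)\ge c_0$, along which $S(T,R)R^{d-p}\ge R^\eta$. Take $\delta=T^{-\alpha}R^{-p-1}$ and $n=\lfloor T^{2\gamma+1}R^\eta\delta^{-2}\rfloor$. Then $n\to\infty$, and (12) gives

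$$n\mathcal R_n^{\beta/\alpha}\gtrsim n\delta^{\beta/\alpha}\asymp R^{\eta-(p+1)(2\gamma+1)/\alpha}\to\infty .\qquad∎$$

### 5.3. Lower bounds in Theorem 4

Only the cases with a nonstandard rate remain. Rescale to period $1$. Choose $b\in[0,1)$ such that $b+k$ is a zero of multiplicity $m$ for all large integers $k$. For a large integer $T$ let

$$F(x)=\Big|\frac1T\sum_{k=0}^{T-1}e^{ikx}\Big|^2=\frac1T\sum_{|k|<T}\Big(1-\frac{|k|}T\Big)e^{ikx},$$

$$v_j(x)=\phi_R(x)F(x-2\pi j/T)\cos((b+2T)x),\qquad 0\le j<T.$$

These translates of $F$ sum to $1$, so $\sum_j|v_j|\le\phi_R$. Apply Lemma 7 with $\Omega=\{b+2T+k:|k|<T\}$, on which $\rho_R\le R^{-m}$. Together with the discrete Parseval identity and $\frac12\le(1-u)^2+u^2\le1$ on $[0,1]$, it gives, for $w\ge w_R$,

$$\Big\|\sum c_jv_j\Big\|_2^2\asymp\frac RT\sum c_j^2,\qquad I(v_j)\lesssim T^{-2\gamma-1}R^{p-s}. \tag{13}$$

**Many perturbations.** Take $w=w_R$, the family $(R^{-p-1}v_j)$, and $R^{2p+1}=T^{2\alpha}$. By (13) and Lemma 7 this family is admissible for $L_2$ loss. Its squared norms sum to $\asymp T^{-2\alpha}$, and each member has $I\lesssim T^{-\beta-2\alpha t}$. Lemma 6 with $n\asymp T^{\beta+2\alpha t}$ proves (b) for $t\le1$.

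**One perturbation.** Take

$$w=(1+TF)w_R,\qquad v=TR^{-p-1}v_0 .$$

Let $R^{p+1}=T^{\alpha+1}$ for pointwise loss, and $R^{2p+1}=T^{2\alpha+1}$ for $L_2$ loss. The function $TF$ has mean $1$ over each period, so $\int\langle x\rangle^pw\lesssim1$. Also

$$\|(TFw_R)^{(j)}\|_\infty\lesssim T^{j+1}R^{-p-1},\qquad \|(TFw_R)^{(j)}\|_2\lesssim T^{j+1/2}R^{-p-1/2}.$$

In each problem the relevant bound equals $T^{j-\alpha}$, and $TR^{-p-1}\le1$. So $(w,v)$ is admissible. We have $v(0)=T^{-\alpha}$ in the pointwise problem and $\|v\|_2\asymp T^{-\alpha}$ in the $L_2$ problem. By (13),

$$I(v)\lesssim T^{1-2\gamma}R^{-p-2m}.$$

This equals $T^{-\beta-\Delta}$ in case (a), and in case (b) with $t\ge1$. Lemma 6 proves both bounds.

**Lattice errors.** Here $\gamma=0$. After an affine change, $G$ is supported in $2\pi\mathbb Z$ and has an atom at $0$. Thus $G*w\gtrsim w$, and

$$\int y^je^{-iby}\,dG(y)=0\qquad(0\le j<m). \tag{14}$$

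Use the same pair $(w,v)$. Since $F$ is $2\pi$-periodic, Taylor's formula and (14) give

$$|G*v(x)|\le TR^{-p-1}F(x)\Big|\int\phi_R(x-y)e^{-iby}dG(y)\Big|\lesssim R^{-m}w(x).$$

Hence $I(v)\lesssim R^{-2m}\int w\lesssim R^{-2m-p}$. This equals $T^{-\beta-\Delta}$ in case (c), and in case (d) with $p<p_c$.

**The critical case $p=p_c$.** Let $R=n^\epsilon$ and $J=\log R$, and put

$$\delta=\big(J^{1/(\alpha+1)}/n\big)^{\alpha/(2\alpha+1)},\qquad h_j=J^{-\alpha/(\alpha+1)}\langle j\rangle^{1-2m}.$$

For small fixed $\epsilon$ and large $n$, we have $\delta\le h_j\le1$ whenever $|j|\le2R$. Fix a real $\chi_1\in C_c^\infty(-1,1)$ with $\chi_1(0)=1$ and $\int\chi_1=0$. Define

$$w(x)=\sum_{|j|\le2R}h_j\,\zeta\Big(\frac{|x-2\pi j|}{h_j^{1/\alpha}}\Big),\qquad v(x)=\delta\sum_j\cos(2\pi bj)Z(j)\,\chi_1\Big(\frac{x-2\pi j}{\delta^{1/\alpha}}\Big),$$

where $Z(x)=\zeta(2J^{-1}\log\langle x\rangle)$ vanishes for $|x|\ge R$.

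The bumps in each sum are separated, so both Hölder seminorms are bounded. Also $|v|\lesssim w$ and $\langle j\rangle^ph_j^{1+1/\alpha}=1/(J\langle j\rangle)$. So the pair is admissible, and $v(0)=\delta$.

We have $|Z^{(m)}(x)|\lesssim J^{-1}\langle x\rangle^{-m}$. By (14), the bump of $G*v$ at $2\pi j$ therefore has height $O(\delta J^{-1}\langle j\rangle^{-m})$. It follows that

$$I(v)\lesssim\delta^{2+1/\alpha}\sum_{|j|\le2R}\frac{J^{-2}\langle j\rangle^{-2m}}{h_j}\lesssim\delta^{2+1/\alpha}J^{-1/(\alpha+1)}=\frac1n .$$

Lemma 6 completes the proof of Theorem 4. ∎

## 6. Proof of Proposition 3

**(b)** A zero of multiplicity $m'$ has $R\rho_R(z_i)\asymp R^{1-m'}$. Both claims follow.

**(a)** For bounded $k$, condition (Z) follows from analyticity. For large $|k|$, the function $P/Q_k$ is uniformly bounded on $|z-k|\le5$ by the maximum principle. Cauchy's estimates then bound its derivatives on $[k-2,k+2]$. It is bounded away from zero there, because each $|1-e^{i(a\omega-b)}|$ is comparable to the distance from $\omega$ to its zero set. The assumptions on $\psi$ now give (Z).

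Let $m_*$ be the largest integer such that arbitrarily short intervals contain $m_*$ zeros. Then $\rho_R\gtrsim R^{-m_*}$, so $W(R)\lesssim R^{2m_*-2}$. At a point $\omega$ within $1/R$ of $m_*$ zeros, we have $|P(\omega+i/R)|\lesssim R^{-m_*}$. On the other hand, dominated convergence gives

$$\sup_\omega|P(\omega+i/R)|^{-1}\le\sum_\ell|C_\ell|e^{-\ell/R}=o(R^\nu).$$

Hence $m_*<\nu$, and we may take $s=2m_*-2$.

For the beta law, $\varphi(\omega)=c\,\omega^{1/2-\gamma}J_{\gamma-1/2}(\omega)$, whose zeros are real and simple. Hankel's expansion gives

$$\omega^\gamma\varphi(\omega)=c'\cos(\omega-\pi\gamma/2)+O(1/|\omega|)$$

uniformly in horizontal strips as $\operatorname{Re}\omega\to\infty$. So the zeros are separated and have positive density. Moreover, for large real $\omega$, $|\omega^\gamma\varphi(\omega)|$ is comparable to the distance from $\omega$ to the zeros. The argument above gives (Z), and part (b) applies with $m=1$.

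**(c)** Let $\|x\|$ be the distance to $\mathbb Z$, and put $\ell_R(x)=\min\{R,1/\|x\|\}$. The zeros $2\pi k$ and $2\pi k/\theta$, $k\ne0$, contribute $\asymp\ell_R(k\theta)^2$ and $\asymp\ell_R(k/\theta)^2$ to the sum defining $W$. The numbers $\theta$ and $1/\theta$ have the same irrationality exponent and are badly approximable together. It therefore suffices to study

$$\Sigma(N,R)=\frac1N\sum_{k=1}^N\ell_R(k\theta)^2\le R^2 .$$

By equidistribution, $\lim_N\Sigma(N,R)=\int_0^1\ell_R^2\asymp R$.

Suppose $\|k\theta\|\gtrsim k^{-u}$ for all $k\ge1$, where $u\ge1$. Let $N_0$ be the least $k\geq1$ with $\|k\theta\|<1/R$. Then $N_0\gtrsim R^{1/u}$.

- If $N\ge N_0$, cover $\{1,\dots,N\}$ by blocks of $N_0$ consecutive integers. Within a block, the points $k\theta$ are $1/R$-separated modulo $1$. Each block contributes $O(R^2)$, so $\Sigma\lesssim R^2/N_0\lesssim R^{2-1/u}$.
- If $N<N_0$, let $\epsilon=\min_{1\le k\le N}\|k\theta\|\ge1/R$. The points $0,\theta,\dots,N\theta$ are $\epsilon$-separated modulo $1$, and $N\gtrsim\epsilon^{-1/u}$. So $\Sigma\lesssim\epsilon^{-2}/N\lesssim R^{2-1/u}$.

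This applies to every $u>\mu-1$, and to $u=1$ if $\theta$ is badly approximable. Conversely, if $0<u<\mu-1$, then $\|N\theta\|\le N^{-u}$ for infinitely many $N$. Taking $R=N^u$ gives $\Sigma(N,R)\ge R^{2-1/u}$. This proves (c).

**(d)** Put $s=2\sum m_k-q-1$. By symmetry it suffices to treat the nonzero points $(b_1+2\pi j)/a_1$, the zeros of the first factor. With $\theta_k=a_k/a_1$, the $j$th of them contributes a term comparable to

$$R^{2m_1-2}\prod_{k\ge2}\ell_R\Big(\theta_k\Big(j+\frac{b_1}{2\pi}\Big)-\frac{b_k}{2\pi}\Big)^{2m_k}.$$

Since $\int_0^1\ell_R^{2m_k}\asymp R^{2m_k-1}$, the integral of this term over any fixed box of values $\theta=(\theta_2,\dots,\theta_q)$ is $O(R^s)$, uniformly in $j$. Apply Markov's inequality and Borel–Cantelli over dyadic $N$ and $R$, and use monotonicity for the other values. For almost every $\theta$, the average over $|j|\le N$ is then

$$O\big(R^s(\log2R)^2(\log2N)^2\big).$$

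For almost every $\theta$, the sequence $(j\theta)$ modulo $1$ also has discrepancy $O(N^{-c})$ for some $c>0$ [11]. As a function on the torus, our summand has mean $\asymp R^s$ and Lipschitz constant $O(R^{C})$. Partitioning the torus into small cubes shows that its average is $\asymp R^s$ once $N\ge(2R)^{C'}$. The two ranges of $N$ together give $W_\infty(R)\asymp R^s$ and $W(R)\lesssim R^s(\log2R)^4$. Hence $\kappa=s$. ∎

**Remark.** The pointwise part of [1, Theorem 1] follows from our bounds even when (Bd) fails. If $p\ge2m_*$, then (2) and (Z) make the first $2m_*$ derivatives of $\hat f_Y$ integrable, along with $\hat f_Y$ itself. So $M_j\lesssim\langle j\rangle^{-2m_*}$, and the sum in (10) is bounded with $s=2m_*-2$. Since $2m_*<2\nu$, the moment condition is weakened in this case too.
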